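\documentclass[11pt]{amsart}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}
\usepackage{amssymb}
\usepackage[headings]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{THM}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\s{\subseteq}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\p}{P}

\subjclass[2020]{Primary 03E05; Secondary 03E35}
\title{A short proof that many notions of forcing add a Souslin tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Brodsky and Rinot showed that if $\lambda=\lambda^{<\lambda}$ is uncountable and $2^\lambda=\lambda^+$,
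then a wide class of $\lambda^+$-cc posets force a combinatorial principle that yields a $\lambda^+$-Souslin tree.

We give a short proof of their theorem in its strong form.
It relies only on the basic properties of chain conditions,
and the witnessing sequence of clubs is constructed without diamond.
\end{abstract}
\maketitle

\section{Introduction}

Let $\kappa$ be a regular uncountable cardinal.
Jensen \cite{Jensen} obtained a $\kappa$-Souslin tree from two ingredients: a coherent sequence of clubs and a guessing principle.
The basic form of the latter, $\diamondsuit(\kappa)$, provides sets $\langle S_\delta\mid\delta<\kappa\rangle$
such that each $B\s\kappa$ satisfies $B\cap\delta=S_\delta$ stationarily often.
Brodsky and Rinot \cite{BR} found that the following can serve as the first ingredient.

\begin{defn}\label{xbox}
A sequence $\langle\mathcal C_\alpha\mid\alpha<\kappa\rangle$ witnesses $\boxtimes^*(\kappa)$ if:
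\begin{enumerate}
\item for each limit $\alpha<\kappa$, the family $\mathcal C_\alpha$ consists of clubs in $\alpha$, $0<|\mathcal C_\alpha|<\kappa$,
and $C\cap\delta\in\mathcal C_\delta$ whenever $C\in\mathcal C_\alpha$ and $\delta\in\acc(C)$;
\item for each cofinal $A\s\kappa$, the set $\{\alpha<\kappa\mid\forall C\in\mathcal C_\alpha\,[\sup(\nacc(C)\cap A)=\alpha]\}$ is stationary.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Proposition~A]{BR}}]\label{tree}
The conjunction of $\boxtimes^*(\kappa)$ and $\diamondsuit(\kappa)$ yields a $\kappa$-Souslin tree.
\end{thm}

We quote this for motivation only. Our subject is the main theorem of \cite{BR},
a higher analogue of Shelah's theorem \cite{ShCohen} that a Cohen real adds an $\aleph_1$-Souslin tree.
It concerns the following posets.

\begin{defn}\label{theclass}
Let $\lambda$ be regular and uncountable. A poset $\mathbb P$ belongs to $\mathbb C_\lambda$ if:
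\begin{enumerate}
\item $|\mathbb P|\le2^\lambda$ and $\mathbb P$ has the $\lambda^+$-cc;
\item $\mathbb P$ forces that some cofinal $\Lambda\s\lambda$ has the following property:
for each $f\in{}^\lambda\lambda\cap V$, there are consecutive elements $\xi<\zeta$ of $\Lambda$ with $f(\xi)<\zeta$.
\end{enumerate}
\end{defn}

Under the arithmetic hypotheses below, examples include the forcing to add a Cohen subset of $\lambda$,
and Prikry, Magidor and Radin forcing at $\lambda$; see \cite[Proposition~B]{BR}.

\begin{THM}[Brodsky--Rinot]
Let $\lambda$ be a regular uncountable cardinal with $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$.
Then every $\mathbb P\in\mathbb C_\lambda$ forces $\boxtimes^*(\kappa)+\diamondsuit(\kappa)$, where $\kappa:=\lambda^+$.
\end{THM}

In fact, \cite[Theorem~3.4]{BR} obtains a stronger principle $\p^*(T,\lambda)$, for $T:=(E^\kappa_\lambda)^V$, and so shall we.
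The difficulty is that $\mathbb P$ may singularize or collapse $\lambda$, so the extension need not satisfy the arithmetic
that would keep the families $\mathcal C_\alpha$ small.

The proof in \cite{BR} is the only earlier one known to us. The recent paper \cite{HRY} applies the theorem and reuses part of that proof.
We keep its general plan: use $\Lambda$ to cut each $\alpha\in T$ into intervals,
fill each interval with a small set from $V$, and then move the points so as to hit sets from the extension.
Three changes remove most of the work.

First, the points are moved without guessing.
In \cite{BR}, this step uses Shelah's theorem on diamond \cite{ShDiamonds}, a reformulation of diamond in terms of elementary submodels,
and a transfer of its guesses to the extension.
Here we simply enumerate the nice names, and move $\beta$ to the ordinal named by the $\beta^{\text{th}}$ of them.

Second, Clause~(1) of Definition~\ref{xbox} comes from a single observation:
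each proper initial segment of one of our sets is decoded, using $\Lambda$, from one ground-model set of size ${<}\lambda$.
A count of this kind is applied in \cite[Claim~3.4.3]{BR} to the last interval of an initial segment.
Applied to the whole segment, the observation bounds the order-types, bounds $|\mathcal C_\alpha|$, and keeps the accumulation points out of $T$.
We therefore need neither the injections derived from a special Aronszajn tree,
nor the replacement of $\Lambda$ by a club of order-type $\cf(\lambda)$,
nor the induction on order-types and the two counting arguments of \cite{BR}.

Third, each interval is filled in one greedy pass (Lemma~\ref{runs}).
This replaces the recursions below the individual points of cofinality $\lambda$ in \cite{BR},
together with the four auxiliary functions used to verify that they succeed.

\subsection*{Notation}
As usual, $E^\kappa_\theta:=\{\alpha<\kappa\mid\cf(\alpha)=\theta\}$.
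Let $C$ be a set of ordinals, with increasing enumeration $\langle C(i)\mid i<\otp(C)\rangle$.
We put $\acc^+(C):=\{\delta<\sup(C)\mid\sup(C\cap\delta)=\delta>0\}$, $\acc(C):=\{\delta\in C\mid\sup(C\cap\delta)=\delta>0\}$,
$\nacc(C):=C\setminus\acc(C)$, and $\suc_\sigma(C):=\{C(i+1)\mid i<\sigma,\ i+1<\otp(C)\}$.
A set $r\s C$ is \emph{convex in $C$} if it contains every element of $C$ that lies between two elements of $r$.

\section{Two constructions of sets of ordinals}

No forcing is involved in this section.
The first lemma is an ordinal version of the scheduling rule ``earliest deadline first''.

\begin{lemma}\label{runs}
Suppose that $\lambda$ is an infinite regular cardinal, $\zeta<\lambda$,
and $\mathcal F$ is a family of fewer than $\lambda$ sets of ordinals, each of order-type $\lambda$.

Then there is $d\s\bigcup\mathcal F$ of size ${<}\lambda$ such that every $x\in\mathcal F$
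has a subset of order-type $\zeta$ that is convex in $d$.
\end{lemma}
\begin{proof}
List $\mathcal F$ without repetitions as $\langle x_i\mid i<\mu\rangle$, so that $\sup(x_i)$ is nondecreasing in $i$.
Recursively, let $r_i$ consist of the first $\zeta$ elements of $x_i$ that lie above all elements of $\bigcup_{k<i}r_k$.
This is possible because that union is a subset of $\sup(x_i)$ of size less than $\lambda=\cf(\sup(x_i))$.
Put $d:=\bigcup_{i<\mu}r_i$.
\end{proof}

The second lemma moves the points of a set according to a fixed function, and then takes the closure.
It is a variant of the map $C_\alpha\mapsto C_\alpha^\bullet$ of \cite{BR}; compare the postprocessing functions of \cite{BRdist}.

\begin{lemma}\label{move}
Suppose that $z:\kappa\to\kappa$ satisfies $z(\beta)\le\beta$ for all $\beta$.

To every nonempty $D\s\kappa$ without a maximum, one can assign a club $\Phi(D)$ in $\sup(D)$ so that:
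\begin{enumerate}
\item $\otp(\Phi(D))=\otp(D)$ and $\acc(\Phi(D))=\acc^+(D)$;
\item $\Phi(D)\cap\delta=\Phi(D\cap\delta)$ for all $\delta\in\acc^+(D)$;
\item if $r$ is nonempty and convex in $D$, and $z(\beta)>\sup(r\cap\beta)$ for all $\beta\in r$,
then for all $\gamma\in D\cap\min(r)$ and $\sigma<\otp(r)$,
there is $\epsilon\in\Phi(D)$ above $\gamma$ with $\suc_\sigma(\Phi(D)\setminus\epsilon)\s z[r]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Phi(D):=g[D]\cup\acc^+(D)$, where for $\beta\in D$,
$$g(\beta):=\begin{cases}z(\beta),&\text{if }z(\beta)>\sup(D\cap\beta);\\ \beta,&\text{otherwise.}\end{cases}$$
For all $\beta'<\beta$ in $D$, we have $g(\beta')\le\beta'<g(\beta)\le\beta$.
So $g$ is strictly increasing, and for a nonzero limit ordinal $\delta$, the set $D\cap\delta$ is cofinal in $\delta$ iff $g[D]\cap\delta$ is,
in which case $g[D]\cap\delta=g[D\cap\delta]$.
Thus $\Phi(D)$ is the closure of $g[D]$ in $\sup(D)$.
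Taking this closure does not change a limit order-type, so (1) holds.
Since $g(\beta)$ depends only on $\beta$ and $D\cap\beta$, so does (2).

For (3), put $\epsilon:=g(\min(r))$, so that $\epsilon>\gamma$.
Let $i<\sigma$ and $\eta:=(\Phi(D)\setminus\epsilon)(i+1)$.
As $g[r]\s\Phi(D)\setminus\epsilon$, we have $\epsilon<\eta\le g(r(i+1))$.
As $\eta\in\nacc(\Phi(D))$, it follows that $\eta=g(\beta)$ for some $\beta\in D$ with $\min(r)<\beta\le r(i+1)$.
By convexity, $\beta\in r$ and $\sup(D\cap\beta)=\sup(r\cap\beta)<z(\beta)$. Hence $\eta=z(\beta)$.
\end{proof}

\section{Main Results}

Throughout this section, $\lambda$, $\kappa$ and $\mathbb P$ are as in the Main Theorem, and $G$ is $\mathbb P$-generic over $V$.
We use three standard consequences of the $\kappa$-cc: $\kappa$ remains regular, stationary subsets of $\kappa$ remain stationary,
and the possible values of a name for an element of $\kappa$ are bounded in $\kappa$.
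Note also that $\kappa^\lambda=\kappa$ in $V$.

\begin{lemma}\label{names}
In $V[G]$, there are sets $Z_\beta\s\beta$, for $\beta<\kappa$, with the following property.
For every sequence $\langle Y_\gamma\mid\gamma<\kappa\rangle$ of bounded subsets of $\kappa$,
there is $h\in{}^\kappa\kappa\cap V$ such that $Z_{h(\gamma)}=Y_\gamma$ for all $\gamma<\kappa$.
\end{lemma}
\begin{proof}
In $V$, a nice name for a subset of an ordinal below $\kappa$ is determined by a subset of $\kappa\times\mathbb P$ of size ${\le}\lambda$.
So we may list all such names as $\langle\tau_\beta\mid\beta<\kappa\rangle$, each appearing cofinally often.
Put $Z_\beta:=(\tau_\beta)_G\cap\beta$.

Given $\langle Y_\gamma\mid\gamma<\kappa\rangle$, fix a name $\dot Y$ for it, and $p\in G$ forcing that $\dot Y$ is a $\kappa$-sequence of bounded subsets of $\kappa$.
Working in $V$, for each $\gamma<\kappa$, find $\varepsilon<\kappa$ such that $p\Vdash\dot Y_\gamma\s\check\varepsilon$,
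and then choose $h(\gamma)\ge\varepsilon$ such that $p\Vdash\dot Y_\gamma=\tau_{h(\gamma)}$.
\end{proof}

Fix such a sequence $\langle Z_\beta\mid\beta<\kappa\rangle$.
Diamond follows from it by the classical arguments of Gregory \cite[Lemma~2.1]{Gregory} and Kunen \cite{Kunen}, which we include for completeness.

\begin{prop}\label{diamond}
$V[G]\models\diamondsuit(\kappa)$.
\end{prop}
\begin{proof}
In $V$, for each $\delta<\kappa$, list the countable subsets of $\delta$ as $\langle a_{\delta,i}\mid i<\lambda\rangle$, allowing repetitions.
In $V[G]$, using ordinal arithmetic, put
$$S^i_\delta:=\{\gamma<\delta\mid\exists\beta\in a_{\delta,i}\,(\lambda\cdot\gamma+i\in Z_\beta)\}.$$
If $\diamondsuit(\kappa)$ fails, then for each $i<\lambda$ there are $B_i\s\kappa$ and a club $E_i\s\kappa$
with $B_i\cap\delta\ne S^i_\delta$ for all $\delta\in E_i$.
Let $B:=\{\lambda\cdot\gamma+i\mid i<\lambda,\ \gamma\in B_i\}$,
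and take $h\in V$ with $Z_{h(\gamma)}=B\cap(\lambda\cdot\gamma)$ for all $\gamma<\kappa$.
As $(E^\kappa_\omega)^V$ is stationary, it has an element $\delta\in\bigcap_{i<\lambda}E_i$ that is closed under $h$.
In $V$, pick a countable cofinal $c\s\delta$, and $i<\lambda$ with $a_{\delta,i}=h[c]$.
Then $\bigcup_{\beta\in a_{\delta,i}}Z_\beta=B\cap(\lambda\cdot\delta)$, so $S^i_\delta=B_i\cap\delta$. This contradicts $\delta\in E_i$.
\end{proof}

We turn to the strong form of $\boxtimes^*(\kappa)$.

\begin{defn}[{\cite[Definition~3.3]{BR}}]
For a stationary $T\s\kappa$, a sequence $\langle\mathcal C_\alpha\mid\alpha<\kappa\rangle$ witnesses $\p^*(T,\lambda)$ if:
\begin{enumerate}
\item it satisfies Clause~(1) of Definition~\ref{xbox}, and all of its clubs have order-type ${\le}\lambda$;
\item for each cofinal $A\s\kappa$, there is a club $E\s\kappa$ such that for all $\alpha\in T\cap E$,
the family $\mathcal C_\alpha$ is a singleton $\{C_\alpha\}$, and
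$$\sup\{\epsilon\in C_\alpha\mid\suc_\sigma(C_\alpha\setminus\epsilon)\s A\}=\alpha\quad\text{for all }\sigma<\otp(C_\alpha).$$
\end{enumerate}
\end{defn}

\begin{remark}
Taking $\sigma=1$ shows that such a sequence witnesses $\boxtimes^*(\kappa)$.
So the next theorem implies the Main Theorem.
\end{remark}

\begin{thm}\label{main}
Let $T:=(E^\kappa_\lambda)^V$. Then $V[G]\models\p^*(T,\lambda)+\diamondsuit(\kappa)$.
\end{thm}
\begin{proof}
The set $T$ remains stationary, and by Proposition~\ref{diamond}, only $\p^*(T,\lambda)$ needs proof.

Start in $V$. Let $\langle x_j\mid j<\kappa\rangle$ list the subsets of $\kappa$ of order-type $\lambda$.
For each $\alpha\in T$, fix a surjection $e_\alpha:\lambda\to\alpha$ and a strictly increasing cofinal map $\pi_\alpha:\lambda\to\alpha$.
For all $\xi<\zeta<\lambda$, apply Lemma~\ref{runs} to $\zeta$ and the family
$$\mathcal F^\alpha_{\xi,\zeta}:=\{x_j\mid j\in e_\alpha[\zeta],\ x_j\s(\pi_\alpha(\xi),\pi_\alpha(\zeta))\},$$
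and add the point $\pi_\alpha(\xi)$ to the outcome.
This gives a set $d^\alpha_{\xi,\zeta}\s[\pi_\alpha(\xi),\pi_\alpha(\zeta))$ of size ${<}\lambda$.

Now pass to $V[G]$. Take $\Lambda$ as in Definition~\ref{theclass},
and let $\Gamma$ be the set of pairs $(\xi,\zeta)$ of consecutive elements $\xi<\zeta$ of $\Lambda$.
Let $\Phi$ be given by Lemma~\ref{move} for the function $z(\beta):=\sup(Z_\beta)$. For $\alpha\in T$, put
$$D_\alpha:=\bigcup\{d^\alpha_{\xi,\zeta}\mid(\xi,\zeta)\in\Gamma\}\qquad\text{and}\qquad C_\alpha:=\Phi(D_\alpha).$$
Since $\pi_\alpha[\Lambda]\s D_\alpha\s\alpha$, the set $D_\alpha$ is cofinal in $\alpha$, and $C_\alpha$ is a club in $\alpha$.

Call a set \emph{small} if it belongs to $V$ and has size ${<}\lambda$ there. Let
$$\mathcal D:=\{s_\Gamma\mid s\s\lambda\times\lambda\times\kappa\text{ is small}\},
\quad\text{where}\quad s_\Gamma:=\{\beta\mid\exists(\xi,\zeta)\in\Gamma\,[(\xi,\zeta,\beta)\in s]\}.$$

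\begin{claim}\label{small}
\begin{enumerate}
\item Every small subset of $\kappa$ is in $\mathcal D$, and every element of $\mathcal D$ is covered by a small subset of $\kappa$.
\item For every $\delta<\kappa$, the family $\{D\cap\delta\mid D\in\mathcal D\}$ is a subset of $\mathcal D$ of size ${<}\kappa$.
\item $D_\alpha\cap\delta\in\mathcal D$ for all $\alpha\in T$ and $\delta<\alpha$.
\end{enumerate}
\end{claim}
\begin{proof}
(1) A small $y\s\kappa$ is equal to $(\{\xi\}\times\{\zeta\}\times y)_\Gamma$ for any $(\xi,\zeta)\in\Gamma$.
The set $s_\Gamma$ is covered by the projection of $s$ to the last coordinate.

(2) We have $s_\Gamma\cap\delta=(s\cap(\lambda\times\lambda\times\delta))_\Gamma$,
and in $V$, the set $\lambda\times\lambda\times\delta$ has at most $\lambda^{<\lambda}=\lambda$ small subsets.

(3) Pick $\eta\in\Lambda$ with $\pi_\alpha(\eta)\ge\delta$.
If $(\xi,\zeta)\in\Gamma$ and $\zeta>\eta$, then $\xi\ge\eta$, so $d^\alpha_{\xi,\zeta}\cap\delta=\emptyset$.
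Hence $D_\alpha\cap\delta=s_\Gamma$ for
$$s:=\{(\xi,\zeta,\beta)\mid\xi<\zeta\le\eta,\ \beta\in d^\alpha_{\xi,\zeta}\cap\delta\}.$$
This set is defined in $V$, where $\lambda$ is regular, so it is small.
\end{proof}

Put $\mathcal C_0:=\{\emptyset\}$ and $\mathcal C_{\alpha+1}:=\{\{\alpha\}\}$. For a nonzero limit $\alpha<\kappa$, put
$$\mathcal C_\alpha:=\begin{cases}\{C_\alpha\},&\text{if }\alpha\in T;\\
\{\Phi(D)\mid D\in\mathcal D\text{ is a cofinal subset of }\alpha\},&\text{otherwise.}\end{cases}$$
By Claim~\ref{small}(1), a nonzero limit ordinal below $\kappa$ has a cofinal subset in $\mathcal D$ iff it is not in $T$.
Together with Claim~\ref{small}(2), this gives $0<|\mathcal C_\alpha|<\kappa$.

Consider $C=\Phi(D)\in\mathcal C_\alpha$, where $D=D_\alpha$ or $D\in\mathcal D$.
In either case, $D\cap\delta\in\mathcal D$ for all $\delta<\alpha$.
These initial segments are covered by small sets, so they have order-type ${<}\lambda$, and $\otp(C)=\otp(D)\le\lambda$.
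If $\delta\in\acc(C)=\acc^+(D)$, then $D\cap\delta\in\mathcal D$ is cofinal in $\delta$,
so $\delta\notin T$ and $C\cap\delta=\Phi(D\cap\delta)\in\mathcal C_\delta$.
This proves the first clause of $\p^*(T,\lambda)$. The next claim proves the second.

\begin{claim}
For each cofinal $A\s\kappa$, there is a club $E\s\kappa$ such that for all $\alpha\in T\cap E$, $\gamma\in D_\alpha$ and $\sigma<\lambda$,
some $\epsilon\in C_\alpha$ above $\gamma$ satisfies $\suc_\sigma(C_\alpha\setminus\epsilon)\s A$.
\end{claim}
\begin{proof}
By Lemma~\ref{names}, take $h\in V$ with $Z_{h(\nu)}=\{\min(A\setminus(\nu+1))\}$ for all $\nu<\kappa$.
Then $z(h(\nu))\in A$ and $\nu<z(h(\nu))\le h(\nu)$.
So the recursion $\beta_i:=h(\sup_{k<i}\beta_k)$ defines a strictly increasing sequence in $V$,
and its range $X:=\{\beta_i\mid i<\kappa\}$ satisfies
\begin{equation}\tag{$*$}\label{star}
z(\beta)\in A\quad\text{and}\quad z(\beta)>\sup(X\cap\beta)\qquad\text{for all }\beta\in X.
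\end{equation}
In $V$, for each $\nu<\kappa$, choose $J(\nu)<\kappa$ with $x_{J(\nu)}\s X\setminus(\nu+1)$.
Let $E$ be the club of ordinals below $\kappa$ that are closed under $J$ and under $\nu\mapsto\sup(x_{J(\nu)})$.

Fix $\alpha,\gamma,\sigma$ as in the statement. These are ordinals, so we may continue to work in $V$.
For $\xi<\lambda$, put $j_\xi:=J(\max\{\gamma,\pi_\alpha(\xi)\})$.
Both $j_\xi$ and $\sup(x_{j_\xi})$ are below $\alpha$, so there is a least $f(\xi)<\lambda$ such that
$$\sigma\le f(\xi),\qquad j_\xi\in e_\alpha[f(\xi)],\qquad\text{and}\qquad\sup(x_{j_\xi})\le\pi_\alpha(f(\xi)).$$

As $f\in V$, there is $(\xi,\zeta)\in\Gamma$ with $f(\xi)<\zeta$.
Then $x_{j_\xi}\in\mathcal F^\alpha_{\xi,\zeta}$,
so some $r\s x_{j_\xi}\s X\setminus(\gamma+1)$ of order-type $\zeta>\sigma$ is convex in $d^\alpha_{\xi,\zeta}$.
Since $d^\alpha_{\xi,\zeta}=D_\alpha\cap[\pi_\alpha(\xi),\pi_\alpha(\zeta))$, the set $r$ is convex in $D_\alpha$.
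By \eqref{star} and Lemma~\ref{move}(3), some $\epsilon\in C_\alpha$ above $\gamma$ satisfies
$\suc_\sigma(C_\alpha\setminus\epsilon)\s z[r]\s A$.
\end{proof}

Thus $\langle\mathcal C_\alpha\mid\alpha<\kappa\rangle$ has all the required properties.
\end{proof}

\end{document}
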